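\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sh}{\operatorname{Sh}}

\title{Sharp thresholds in analytic stable regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a function $f\colon X\times Y\to[0,1]$ and its transpose omit ladders of length $k$ and gap $\delta$. Conant and Terry showed that $X$ and $Y$ have partitions of size polynomial in $1/\e$ such that, on every pair of parts, $f$ oscillates by less than $4\delta$ outside a set of density $\e$. We lower $4\delta$ to any $\theta>\delta$, which is best possible. For large $k$ we also find the growth type of the number of parts for every $\theta$. It is doubly exponential on $(\delta,2\delta)$, exponential on $[2\delta,3\delta)$, quasi-polynomial on $[3\delta,4\delta)$, and polynomial from $4\delta$ on. For $(12k+8)\delta\leq\theta\leq 1$, the optimal degree of the polynomial is $k-1$.
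\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
A regularity lemma for stable functions has two costs: the number of parts, and the amount by which the function may still oscillate on a pair of parts. This paper determines how one is traded against the other. We first recall the known results for graphs and for functions, and then state ours in Subsections \ref{sec:ladders} and \ref{sec:trees}.

\subsection{Stable regularity for graphs}
A graph is \emph{$k$-stable} if it has no vertices $x_1,\ldots,x_k$, $y_1,\ldots,y_k$ with $x_iy_j$ an edge exactly when $i\leq j$. Malliaris and Shelah \cite{MS} proved that such a graph has a partition into $(1/\e)^{2^{O(k)}}$ parts in which every pair has density within $\e$ of $0$ or $1$. The exponent comes from the Littlestone dimension $\ell$ of the graph. Coregliano and Jeronimo \cite{CJ} showed that the number of $\e$-good sets needed to partition such a graph lies, in the worst case, between about $\e^{-\ell}$ and $\e^{-\ell}\ln(1/\e)$. Terry \cite{T} recently proved $\ell\leq O(k^6)$, and announced $\ell\leq O(k\log^2k)$.

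\subsection{Stable regularity for functions}
Throughout, $X$ and $Y$ are nonempty finite sets, $f\colon X\times Y\to[0,1]$, and $f^{opp}(y,x)=f(x,y)$.

\begin{definition}
We say $f$ \emph{omits $(k,\delta)$-ladders} if there are no $x_i\in X$, $y_i\in Y$, $r_i\in[0,1]$ ($i\in[k]$) with $f(x_i,y_j)\geq r_i+\delta$ for $i\leq j$ and $f(x_i,y_j)\leq r_i$ for $i>j$.
\end{definition}

\begin{definition}
A function is \emph{$\theta$-constant} on a set if any two of its values there differ by less than $\theta$. A pair $(A,B)$ is \emph{$\e$-almost $\theta$-constant} if $f$ is $\theta$-constant on a subset of $A\times B$ of density greater than $1-\e$. A \emph{$(\theta,\e)$-partition} for $f$ consists of partitions of $X$ and of $Y$ for which every pair of parts is $\e$-almost $\theta$-constant. Its \emph{size} is the larger of the two numbers of parts. It is \emph{definable} if each part is a Boolean combination of sublevel and superlevel sets of rows or columns of $f$.
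\end{definition}

Chavarria, Conant, and Pillay \cite{CPC} used ultraproducts to show that functions omitting $(k,\delta)$-ladders have $(10\delta+\e,\e)$-partitions of bounded size (see \cite[Theorem 1.7]{CT}). Conant and Terry made this quantitative and improved the constant.

\begin{theorem}[{Conant \& Terry \cite[Theorem 1.9]{CT}}]\label{thm:CT}
If $f$ omits $(k,\delta)$-ladders, $f^{opp}$ omits $(k,\delta')$-ladders, and $0<\e<1$, then $f$ has a definable $(2\delta+2\delta',\e)$-partition of size at most $(9/\e)^{4^k}$.
\end{theorem}

With a hypothesis on $f$ alone, they obtain oscillation $4\delta+\gamma$ for any $\gamma>0$. They also explain why their method cannot give a smaller constant \cite[Remark 1.14]{CT}. One factor of $2$ is lost in passing from ladders to trees, and another in their symmetry lemma.

\subsection{Main results in terms of omitted ladders}\label{sec:ladders}
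Our first theorem removes both factors of $2$. Its last part goes in the other direction, and lowers the exponent $4^k$ to $k-1$ at the price of a larger oscillation.

\begin{theorem}\label{thm:upper}
Fix $k\geq1$, $\delta,\delta',\gamma>0$, and $0<\e\leq\frac12$. Set $s=\exp((129/\e)^{4k^2})$. If $f$ omits $(k,\delta)$-ladders, then $f$ has
\begin{enumerate}[$(a)$]
\item a definable $(\delta+\gamma,\e)$-partition of size at most $(2+1/\gamma)^s$.
\end{enumerate}
If in addition $f^{opp}$ omits $(k,\delta')$-ladders, then $f$ has
\begin{enumerate}[$(a)$]
\setcounter{enumi}{1}
\item a definable $(\delta+\delta',\e)$-partition of size at most $s$;
\item a definable $(\delta+2\delta',\e)$-partition of size $\exp(O_k(\log^2(1/\e)))$;
\item a definable $((6k+4)(\delta+\delta'),\e)$-partition of size $O_{k,\delta,\delta'}(\e^{-(k-1)}\log(1/\e))$.
\end{enumerate}
\end{theorem}

Our second theorem says that each of these growth types is necessary, and that the transitions occur exactly at $\delta$, $2\delta$, $3\delta$, and $4\delta$. Let $M_k(\delta,\theta,\e)$ be the least $M\leq\infty$ such that $f$ has a $(\theta,\e)$-partition of size at most $M$ whenever $f$ and $f^{opp}$ omit $(k,\delta)$-ladders.

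\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that for fixed $k\geq k_0$, $0<\delta\leq\frac14$, and $0<\theta\leq1$, as $\e\to0$,
\[
M_k(\delta,\theta,\e)=
\begin{cases}
\infty & \text{if }\theta\leq\delta,\\
\exp\exp(\e^{-\Theta(1)}) & \text{if }\delta<\theta<2\delta,\\
\exp(\e^{-\Theta(1)}) & \text{if }2\delta\leq\theta<3\delta,\\
\exp(\Theta(\log^2(1/\e))) & \text{if }3\delta\leq\theta<4\delta,\\
\e^{-\Theta(1)} & \text{if }4\delta\leq\theta.
\end{cases}
\]
Moreover, for every $k\geq2$ and $(12k+8)\delta\leq\theta\leq1$, we have $M_k(\delta,\theta,\e)=\e^{-(k-1)+o(1)}$.
\end{theorem}

In particular, when $\delta=\delta'$, the constant in Theorem \ref{thm:CT} is the best one compatible with polynomial bounds.

\subsection{Main results in terms of omitted trees}\label{sec:trees}
A \emph{$(t,\delta)$-tree} for $f$ assigns $x_\sigma\in X$ and $r_\sigma\in[0,1]$ to each binary string $\sigma$ of length less than $t$, and $y_\eta\in Y$ to each binary string $\eta$ of length $t$. It is required that $f(x_\sigma,y_\eta)\leq r_\sigma$ when $\eta$ extends $\sigma0$, and $f(x_\sigma,y_\eta)\geq r_\sigma+\delta$ when $\eta$ extends $\sigma1$. Define $T_t(\delta,\theta,\e)$ like $M_k(\delta,\theta,\e)$, with $(t,\delta)$-trees in place of $(k,\delta)$-ladders. By \cite[Theorem 1.13]{CT}, $T_t(\delta,2\delta,\e)\leq(9/\e)^{2t}$. For trees there are only three regimes.

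\begin{theorem}\label{thm:tree}
For fixed $t\geq2$, $0<\delta\leq\frac14$, and $0<\theta\leq1$, as $\e\to0$,
\[
T_t(\delta,\theta,\e)=
\begin{cases}
\infty & \text{if }\theta\leq\delta,\\
\exp(\e^{-\Theta(1)}) & \text{if }\delta<\theta<2\delta,\\
\e^{-(t-1)+o(1)} & \text{if }2\delta\leq\theta.
\end{cases}
\]
\end{theorem}

\begin{proof}[\textnormal{\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:tree}}}]
The upper bounds are Theorems \ref{thm:CT} and \ref{thm:upper} and Proposition \ref{prop:treeupper}. The lower bounds are Propositions \ref{prop:infinite}, \ref{prop:poly}, \ref{prop:treelower}, \ref{prop:quasi}, and \ref{prop:cascade}. Here we use that $M_k$ and $T_t$ are nondecreasing in $k$ and $t$, and nonincreasing in $\theta$ and $\e$.
\end{proof}

\begin{remark}$~$
\begin{enumerate}[$(1)$]
\item The five growth types in Theorem \ref{thm:main} are the same for equipartitions of sufficiently large sets. The upper bounds follow from Proposition \ref{prop:equi}, and the proofs of the lower bounds are unchanged if every point is replaced by the same number of copies.
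\item Theorem \ref{thm:upper}$(d)$ uses the same partition on both sides when $f$ is symmetric. Taking $\delta$ small, we get the exponent $k-1$ for $k$-stable graphs, in place of the exponent $O(k^6)$ in \cite[Corollary 1.2]{T}. For graphs, this upper bound can also be extracted from \cite[Lemma 3.1]{T}, although it is not stated there. Our proof is different and applies to real-valued functions.
\item We do not determine the constants hidden in $\Theta$. In particular, for $4\delta\leq\theta<(12k+8)\delta$ we know only that the optimal degree lies between $k-1$ and $4^k$.
\end{enumerate}
\end{remark}

\subsection{Notation and conventions}
As in \cite{CT}, $\exp$ and $\log$ have base $2$, and $[n]=\{1,\ldots,n\}$. Subscripts on $O$ and $\Omega$ indicate what the constant may depend on. The constants in Theorems \ref{thm:main} and \ref{thm:tree} may depend on all the fixed parameters. The \emph{density} of $A$ in $B\supseteq A$ is $|A|/|B|$. For strings, $\xi|m$ is the prefix of length $m$, and $\xi\wedge\eta$ is the longest common prefix.

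Two points of $Y$ are \emph{twins} if their columns are equal, and similarly for $X$. Since the domain is finite, the definable sets are exactly the unions of twin classes. We claim no bound on the Boolean complexity of the parts in Theorem \ref{thm:upper}$(a)$ and $(b)$.

\subsection{Outline}
Section \ref{sec:tools} collects tools from \cite{CT}. Section \ref{sec:unsplit} gives three ways to find large sets on which the rows of $f$ are almost constant, and Section \ref{sec:upper} deduces the upper bounds. Section \ref{sec:ends} proves the lower bounds at the two ends of the range of $\theta$, and Section \ref{sec:middle} proves the remaining ones.

\section{Unsplit sets and partitions}\label{sec:tools}

The following is a variant of the good sets of \cite{MS,CT}.

\begin{definition}
A \emph{$\delta$-cut} of $x\in X$ is a pair $P=\{y:f(x,y)\geq r+\delta\}$, $Q=\{y:f(x,y)\leq r\}$ with $r\in[0,1]$. We say $x$ \emph{$(\delta,\e)$-splits} a nonempty set $B\seq Y$ if some $\delta$-cut of $x$ has $|B\cap P|,|B\cap Q|\geq\e|B|$. If no $x$ does so, then $B$ is \emph{$(\delta,\e)$-unsplit}.
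\end{definition}

We use three results of Conant and Terry.

\begin{lemma}\label{lem:CT}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{\cite[Proposition 2.2]{CT}} If $x$ does not $(\delta,\e)$-split $B$, then $f(x,\cdot)$ is $\delta$-constant on a subset of $B$ of density greater than $1-2\e$.
\item \textnormal{\cite[Lemma 2.6]{CT}} Let $E,F\seq A\times B$ have density less than $\e$. Suppose each row of $f|_{A\times B}$ is $\delta_1$-constant off $E$, and each column is $\delta_2$-constant off $F$. Then $(A,B)$ is $4\e$-almost $(\delta_1+\delta_2)$-constant.
\item \textnormal{\cite[Theorem 1.11]{CT2}} If $f$ omits $(k,\delta)$-ladders, then $f$ omits $(4^k,2\delta)$-trees.
\end{enumerate}
\end{lemma}

The next two lemmas are versions of \cite[Lemma 3.3 and Corollary 3.4]{CT}. In the rest of this section and in Section \ref{sec:unsplit}, we assume $0<\e<\frac12$.

\begin{lemma}\label{lem:treegood}
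If $f$ omits $(t,\delta)$-trees, then every nonempty definable $B\seq Y$ has a definable $(\delta,\e)$-unsplit subset of density at least $\e^{t-1}$.
\end{lemma}
\begin{proof}
Otherwise we can split $B$, then split both resulting sets, and so on for $t$ rounds. A point from each final set gives a $(t,\delta)$-tree.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $0<\beta\leq1$. Suppose every nonempty definable $B\seq Y$ has a definable subset of density at least $\beta$ with a property $\mathcal P$. Then $Y$ has a definable partition into at most $1+\beta^{-1}\ln(1/(\e\beta))$ parts, each of which has size at least $\e\beta^2|Y|$ and contains a subset of density at least $1-\e$ with property $\mathcal P$.
\end{lemma}
\begin{proof}
Repeatedly remove such a subset from what remains of $Y$, until fewer than $\e\beta|Y|$ points remain. Add these points to the first set removed, which has size at least $\beta|Y|$. If there are $n$ steps, then $(1-\beta)^{n-1}\geq\e\beta$, which gives the bound.
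\end{proof}

\section{Large unsplit sets from omitted ladders}\label{sec:unsplit}

In this section, $f$ omits $(k,\delta)$-ladders and $B\seq Y$ is nonempty and definable.

\subsection{Unsplit sets with no loss in the gap}
Lemmas \ref{lem:CT}$(c)$ and \ref{lem:treegood} give unsplit sets with gap $2\delta$. To reach gap $\delta$, we consider unions of sets of comparable size taken from many stages of a nested construction. A cut that splits such a union separates an early stage from a later one, and this adds a rung to a ladder.

\begin{theorem}\label{thm:good}
Let $q=\lceil8/\e\rceil$ and $\beta=\exp(-q^{(2k-1)^2})$. Then $B$ has a definable $(\delta,\e)$-unsplit subset of density at least $\beta$.
\end{theorem}
\begin{proof}
Suppose that every definable subset of $B$ of size at least $\beta|B|$ is $(\delta,\e)$-split. A twin class is never split, so the twin classes in $B$ have size less than $\beta|B|$. Hence, for $b\geq\beta|B|$, any definable subset of $B$ of size at least $b$ has a definable subset with size in $[b,2b)$.

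A cut $(P,Q)$ \emph{separates} two sets if one lies in $P$ and the other in $Q$. Nonempty sets $U_1,\ldots,U_h$ form an \emph{$h$-chain over} a nonempty set $S$ if, for each $i\in[h]$, some $\delta$-cut separates $U_1\cup\ldots\cup U_i$ from $U_{i+1}\cup\ldots\cup U_h\cup S$. This property passes to nonempty subsets.

There is no $(2k-1)$-chain. Indeed, $k$ of its cuts would put their later side in the same member of $(P,Q)$. Choose a point from each of the $k+1$ blocks into which these cuts divide $U_1,\ldots,U_{2k-1},S$. Read forwards or backwards, the points and cuts contain a $(k,\delta)$-ladder.

Set $K=q^{2k-2}$ and $N=qK$, and define
\[
\rho_h=(\e/2)^{(N+1)^{h-1}},\qquad \alpha_1=0,\qquad \alpha_{h+1}=q\alpha_h+1/K.
\]

\noindent\textit{Claim.} Let $S_0\seq B$ be definable with $\rho_h|S_0|\geq\beta|B|$. Then there are a family $\cU$ of $K^{h-1}$ sets and a set $S$ with the following properties.
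\begin{enumerate}[$(i)$]
\item These $K^{h-1}+1$ sets are pairwise disjoint definable subsets of $S_0$ of size at least $\rho_h|S_0|$.
\item Every subfamily of $\cU$ with more than $\alpha_hK^{h-1}$ members contains an $h$-chain over $S$.
\end{enumerate}

\noindent\textit{Proof.} For $h=1$, take a cut splitting $S_0$, and set $\cU=\{S_0\cap Q\}$ and $S=S_0\cap P$.

Assume the claim for $h$, and let $\rho_{h+1}|S_0|\geq\beta|B|$. For $a=1,\ldots,N$, apply the claim inside $S_{a-1}$ to obtain $\cU_a$ and $S_a$. All the resulting sets have size at least $b\coloneqq\rho_h^N|S_0|\geq\beta|B|$. Shrink every member of every $\cU_a$ to a definable set with size in $[b,2b)$. The union of these $NK^{h-1}$ disjoint sets is split by some cut $(P,Q)$.

Call a member \emph{$P$-heavy} if at least an $\e/2$ fraction of it lies in $P$, and define \emph{$Q$-heavy} likewise. The $P$-heavy members cover at least an $\e/2$ fraction of the union. So there are at least $\frac\e4NK^{h-1}\geq2K^h$ of them, and the same holds for $Q$.

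Let $c$ be the largest index such that $\cU_c$ has a heavy member $U^*$ of either kind. By symmetry, assume $U^*$ is $P$-heavy, and set $S=U^*\cap P$. At least $2K^h-K^{h-1}\geq K^h$ members of $\cU_1\cup\ldots\cup\cU_{c-1}$ are $Q$-heavy. Let $\cU$ consist of the intersections of $K^h$ of them with $Q$. All these sets have size at least $\e b/2\geq\rho_{h+1}|S_0|$, so $(i)$ holds.

For $(ii)$, let $\cU'\seq\cU$ be nonempty with no $(h+1)$-chain over $S$. Choose $U\in\cU'$ coming from $\cU_{a^*}$, with $a^*$ as large as possible. Suppose that, for some $a<a^*$, more than $\alpha_hK^{h-1}$ members of $\cU'$ come from $\cU_a$. They contain an $h$-chain $U_1,\ldots,U_h$ over $S_a$. Now $U\cup S\seq S_a$, and $(P,Q)$ separates $U_1\cup\ldots\cup U_h\cup U$ from $S$. Thus $U_1,\ldots,U_h,U$ is an $(h+1)$-chain over $S$, a contradiction. Therefore
\[
|\cU'|\leq N\alpha_hK^{h-1}+K^{h-1}=\alpha_{h+1}K^h,
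\]
which proves the claim.\medskip

Finally, $\log(1/\rho_{2k-1})\leq q^{2k(2k-2)}\cdot q=\log(1/\beta)$. So the claim applies with $S_0=B$ and $h=2k-1$. Since $\alpha_{2k-1}=K^{-1}\sum_{0\leq i<2k-2}q^i<1$, we obtain a $(2k-1)$-chain, which is impossible.
\end{proof}

\subsection{Sets split by few rows}
Much larger sets exist if a few rows are allowed to split them. The potential function below is a weighted form of the count of shattered sets used by Alon, Hanneke, Holzman, and Moran \cite{AHHM}. Closely related covering bounds, with arbitrarily small slack in the gap, appear in \cite{AMMSW,AHMW}. We avoid the slack by letting thresholds depend on earlier choices.

Every nonempty $S\seq Y$ \emph{shatters} the empty tuple. Recursively, $S$ shatters $(x,\bar x)$ if, for some $\delta$-cut $(P,Q)$ of $x$, both $S\cap P$ and $S\cap Q$ shatter $\bar x$.

\begin{lemma}\label{lem:shatter}
No tuple of length $d=k\cdot k!$ is shattered.
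\end{lemma}
\begin{proof}
A shattered tuple $(x_1,\ldots,x_d)$ gives a $(d,\delta)$-tree with $x_\sigma=x_{|\sigma|+1}$. We build $k$ branches $\eta_1,\ldots,\eta_k$ one bit at a time. At step $l$, let $t_j=r_{\eta_j|(l-1)}$, and choose a permutation $\pi$ with $t_{\pi(1)}\leq\ldots\leq t_{\pi(k)}$. If $\pi$ is being chosen for the $i$th time, append $1$ to $\eta_{\pi(j)}$ for $j\geq i$, and append $0$ for $j<i$. However the branches are continued, $f(x_l,y_{\eta_{\pi(j)}})$ is at least $t_{\pi(i)}+\delta$ for $j\geq i$, and at most $t_{\pi(i)}$ for $j<i$.

Within $d$ steps, some $\pi$ is chosen for the $k$th time. Complete the branches arbitrarily. The $k$ steps at which $\pi$ was chosen give a $(k,\delta)$-ladder.
\end{proof}

\begin{proposition}\label{prop:weak}
Let $0<\zeta<1$ and $d=k\cdot k!$. Then $B$ has a definable subset of density at least $\e^{3d\log(2/\zeta)}$ which is $(\delta,\e)$-split by fewer than $\zeta|X|$ elements of $X$.
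\end{proposition}
\begin{proof}
Let $\Sh_n(S)\seq X^n$ be the set of $n$-tuples shattered by $S$. With $\lambda=2/\zeta$, define for nonempty $S$
\[
\Phi(S)=\sum_{n<d}\lambda^n\frac{|\Sh_n(S)|}{|X|^n},\qquad
\Psi_S(x)=\sum_{n<d}\lambda^n\frac{|\{\bar x:(x,\bar x)\in\Sh_{n+1}(S)\}|}{|X|^n}.
\]
Then $1\leq\Phi(S)\leq\lambda^d$. By Lemma \ref{lem:shatter}, the average of $\Psi_S$ over $X$ is $(\Phi(S)-1)/\lambda$.

Suppose at least $\zeta|X|$ elements split $S$. Then one of them, say $x$ with cut $(P,Q)$, has $\Psi_S(x)\leq\Phi(S)/2$. A tuple $\bar x$ shattered by $S\cap P$ or $S\cap Q$ is shattered by $S$. If it is shattered by both, then $S$ also shatters $(x,\bar x)$. Hence
\[
\Phi(S\cap P)+\Phi(S\cap Q)\leq\Phi(S)+\Psi_S(x)\leq\tfrac32\Phi(S).
\]
So $S$ has a subset of density at least $\e$, definable if $S$ is, with potential at most $\frac34\Phi(S)$. Starting from $B$, this step can be repeated at most $d\log\lambda/\log\frac43\leq3d\log\lambda$ times.
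\end{proof}

\subsection{Wide trees}
We now use a finite form of Shelah's $\aleph_0$-rank in place of the $2$-rank. Set $\Delta=(3k+2)\delta$. An \emph{$N$-wide tree of height $n$} in $S\seq Y$ consists of $x_\sigma\in X$ for $\sigma\in\bigcup_{l=1}^n[N]^l$ and $y_\eta\in S$ for $\eta\in[N]^n$, such that
\[
|f(x_{\tau i},y_\eta)-f(x_{\tau i},y_{\eta'})|\geq\Delta
\]
whenever $\eta$ extends $\tau i$, $\eta'$ extends $\tau j$, and $i<j$.

\begin{lemma}\label{lem:wide}
There is $N=N(k,\delta)$ such that $Y$ has no $N$-wide tree of height $k$.
\end{lemma}
\begin{proof}
Suppose there is such a tree with $N$ large. By Ramsey's theorem, there is $H\seq[N]$ of size $2k^2$ such that, for $\sigma,\eta\in H^k$ and $l\in[k]$, the integer $\lfloor f(x_{\sigma|l},y_\eta)/\delta\rfloor$ depends only on $l$ and the order type of the $2k$-tuple $(\sigma,\eta)$. Divide $H$ into blocks $H_1<\ldots<H_k$ of size $2k$.

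Given $\mu\in\{0,\ldots,k\}^{2k-1}$, define branches $\zeta_1,\ldots,\zeta_{2k}$ by letting $\zeta_a(p)$ be the element of $H_p$ in position $1+|\{b<a:\mu_b<p\}|$. For $a<b$, the branches $\zeta_a$ and $\zeta_b$ agree in their first $\min(\mu_a,\ldots,\mu_{b-1})$ coordinates, and $\zeta_a$ is smaller in all the others. So for $a\neq b$ and $m=|\zeta_a\wedge\zeta_b|$, we can write
\[
\lfloor f(x_{\zeta_a|l},y_{\zeta_b})/\delta\rfloor=c_l^{\pm}(m),
\]
where the sign is that of $b-a$, and $c_l^\pm(m)$ does not depend on $\mu$. For $m\geq l$, it depends on neither $m$ nor the sign, because $\zeta_a|l=\zeta_b|l$.

We have $|c_l^+(m)-c_l^-(m)|\leq1$. Otherwise, with $\mu$ constantly $m$, the rows $x_{\zeta_{2a-1}|l}$ and columns $y_{\zeta_{2a}}$ give a $(k,\delta)$-ladder if $c_l^+(m)$ is the larger value, and we reverse the order of the branches if it is the smaller. Thus the values $f(x_{\zeta_a|l},y_{\zeta_b})$ with $|\zeta_a\wedge\zeta_b|=m$ lie in a closed interval $I_l(m)$ of length $2\delta$, and we may take $I_l(m)=I_l(l)$ for $m\geq l$.

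By the definition of a wide tree, $I_l(l-1)$ and $I_l(l)$ contain values of $f$ at distance at least $\Delta$. Remove all the intervals $I_l(0),\ldots,I_l(k)$ from the segment between these two values. What remains has length at least $k\delta$ and at most $k$ components, so it contains an interval $(r_l,r_l+\delta)$. Define a binary word $w_l$, indexed by $0,\ldots,k$, by letting $w_l(m)=1$ if $I_l(m)$ lies above this interval and $w_l(m)=0$ if it lies below. The last change in $w_l$ occurs between $l-1$ and $l$. So the $k$ words are distinct and nonzero.

List them in decreasing lexicographic order as $u_1>\ldots>u_k$, with $u_a=w_{l_a}$, and let $u_{k+1}$ be the zero word. Let $m_a$ be the first position where $u_a$ and $u_{a+1}$ differ. Take $\mu=(m_1,m_1,\ldots,m_{k-1},m_{k-1},m_k)$, and consider $m=|\zeta_{2a-1}\wedge\zeta_{2b}|$.

If $a\leq b$, then $m=\min(m_a,\ldots,m_b)$ is the first difference between $u_a$ and $u_{b+1}$, so $u_a(m)=1$. If $a>b$, then $m=\min(m_b,\ldots,m_{a-1})$ is the first difference between $u_b$ and $u_a$, so $u_a(m)=0$. Hence the rows $x_{\zeta_{2a-1}|l_a}$, columns $y_{\zeta_{2a}}$, and thresholds $r_{l_a}$ form a $(k,\delta)$-ladder.
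\end{proof}

\begin{proposition}\label{prop:wide}
With $N$ as above, $B$ has a definable $(2\Delta,\e)$-unsplit subset of density at least $2^{-Nk}\e^{k-1}$.
\end{proposition}
\begin{proof}
We show by induction on $n\geq1$ that density $2^{-Nn}\e^{n-1}$ can be achieved if $B$ has no $N$-wide tree of height $n$. Set $B_1=B$. Suppose $B_i$ is split by a $2\Delta$-cut $(P,Q)$ of $x_i$ with lower threshold $r$. If $f(x_i,\cdot)\leq r+\Delta$ on at least half of $B_i$, let $B_{i+1}$ be the subset where this holds, and set $Z_i=B_i\cap P$. Otherwise let $B_{i+1}$ be the subset where it fails, and set $Z_i=B_i\cap Q$.

If some $B_i$ with $i\leq N$ is unsplit, we are done. If not, we obtain definable sets $Z_1,\ldots,Z_N$ of density at least $2^{-N}\e$. For $i<j$, the values of $f(x_i,\cdot)$ on $Z_i$ and on $Z_j$ are at least $\Delta$ apart. Wide trees of height $n-1$ in all the $Z_i$ would therefore combine into one of height $n$ in $B$. So some $Z_i$ has none. Then $n\geq2$, and we apply the induction hypothesis to this $Z_i$.
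\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:upper}}}]
We apply the preceding results with $\e_0=\e/16$ in place of $\e$. Suppose $Y'\seq Y_j$ has density at least $1-\e_0$ and is not $(\delta,\e_0)$-split by $x$. Then Lemma \ref{lem:CT}$(a)$ shows that
\begin{equation}\label{eq:row}
\text{$f(x,\cdot)$ is $\delta$-constant on a subset of $Y_j$ of density greater than $1-3\e_0$.}
\end{equation}
Theorem \ref{thm:good} and Lemma \ref{lem:cover} give a definable partition of $Y$ such that \eqref{eq:row} holds for every $x$ and every part $Y_j$. Since $\beta\leq\e_0$ and $q\leq129/\e$, the number of parts is at most $1+2\beta^{-1}\ln\beta^{-1}\leq\beta^{-2}\leq s$.

$(a)$. Let $n_j(x)$ be the least integer $n\geq0$ such that $f(x,y)\in[n\gamma,n\gamma+\gamma+\delta)$ for more than $(1-\e)|Y_j|$ points $y\in Y_j$. By \eqref{eq:row}, it exists and is at most $1/\gamma$. Partition $X$ according to the vector $(n_j(x))_j$. This partition is definable, and every pair is $\e$-almost $(\delta+\gamma)$-constant.

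$(b)$. Partition $X$ as we partitioned $Y$, using $f^{opp}$ and $\delta'$. Then apply Lemma \ref{lem:CT}$(b)$.

$(c)$. Let $\beta'=\e_0^{4^k}$. By Lemmas \ref{lem:CT}$(c)$, \ref{lem:treegood}, and \ref{lem:cover}, $X$ has a definable partition into sets $X_i$ of size at least $\e_0\beta'^2|X|$, on each of which every column is $2\delta'$-constant off a set of density less than $3\e_0$. Partition $Y$ using Lemma \ref{lem:cover} and Proposition \ref{prop:weak} with $\zeta=\e_0^2\beta'^2$. Both partitions have $\exp(O_k(\log^2(1/\e)))$ parts.

For each pair $(X_i,Y_j)$, statement \eqref{eq:row} fails for fewer than $\zeta|X|\leq\e_0|X_i|$ rows. So the rows of $f|_{X_i\times Y_j}$ are $\delta$-constant off a set of density less than $4\e_0$. Lemma \ref{lem:CT}$(b)$ gives the result.

$(d)$. Argue as in $(b)$, with Proposition \ref{prop:wide} in place of Theorem \ref{thm:good}.
\end{proof}

\begin{proposition}\label{prop:treeupper}
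Let $0<\e\leq\frac12$ and $s=1+t(16/\e)^{t-1}\ln(16/\e)$. If $f$ omits $(t,\delta)$-trees, then $f$ has a definable $(\delta+\gamma,\e)$-partition of size at most $(2+1/\gamma)^s$ for each $\gamma>0$. If also $f^{opp}$ omits $(t,\delta')$-trees, then $f$ has a definable $(\delta+\delta',\e)$-partition of size at most $s$.
\end{proposition}
\begin{proof}
Repeat the proofs of $(a)$ and $(b)$ with Lemma \ref{lem:treegood} in place of Theorem \ref{thm:good}.
\end{proof}

Equipartitions come from random sampling, as in \cite{MS,CT}.

\begin{proposition}\label{prop:equi}
Let $0<\e\leq\frac12$, and let $X,Y$ be sufficiently large in terms of $M$ and $\e$. If $f$ has a $(\theta,\e)$-partition of size at most $M$, then it has a $(\theta,6\e)$-partition of size at most $2\lceil M/\e\rceil$ in which parts on the same side differ in size by at most $1$.
\end{proposition}
\begin{proof}
Let $\ell=\lceil M/\e\rceil$, $m=\lfloor|X|/\ell\rfloor$, and $n=\lfloor|Y|/\ell\rfloor$. Cut each part of $X$ uniformly at random into sets of size $m$ and a remainder of size less than $m$. Independently do the same for $Y$, with $n$. Each side now has at most $2\ell$ full sets, and its remainders have total density less than $\e$.

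For a pair of full sets, the density of the exceptional set inherited from the original pair has mean less than $\e$. By conditioning on one of the two sets, its variance is at most $1/m+1/n$. By Chebyshev's inequality and a union bound, some outcome makes all these densities less than $2\e$. Distribute the remainders evenly. They make up at most a $2\e$ fraction of each final part, so every exceptional set has density less than $6\e$.
\end{proof}

\section{Lower bounds at the ends of the range}\label{sec:ends}

\begin{proposition}\label{prop:infinite}
If $\theta\leq\delta\leq\frac14$ and $\e\leq\frac1{300}$, then $M_2(\delta,\theta,\e)=T_1(\delta,\theta,\e)=\infty$.
\end{proposition}
\begin{proof}
Fix $M$, let $n$ be large, and set $X=Y=[n]$ and $\eta=\delta/(2n)$. A random choice gives $\chi\colon[n]^2\to\{0,1\}$ taking each value on at least a third of every rectangle with both sides of size at least $n/(100M)$. Define
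\[
f(x,y)=\begin{cases}\delta+\eta\min(x,y)&\text{if }\chi(x,y)=1,\\ \eta(\max(x,y)+1)&\text{if }\chi(x,y)=0.\end{cases}
\]
Row $z$ and column $z$ take values in $[\eta(z+1),\delta+\eta z]$, so they are $\delta$-constant. Hence $f$ and $f^{opp}$ omit $(2,\delta)$-ladders and $(1,\delta)$-trees.

Consider partitions of $X$ and $Y$ into at most $M$ parts. Call $z$ \emph{central} in its part $A$ if $|A|\geq n/(10M)$ and both $A^-=A\cap[1,z]$ and $A^+=A\cap(z,n]$ have size at least $|A|/10$. On each side, at most $n/10+n/5+M<n/2$ points are not central. So some $z$ is central in both of its parts $A\seq X$ and $B\seq Y$. Then $f\leq\eta(z+1)$ on a third of $A^-\times B^-$, and $f\geq\delta+\eta(z+1)$ on a third of $A^+\times B^+$. Thus $(A,B)$ is not $\frac1{300}$-almost $\delta$-constant.
\end{proof}

The next bound is analogous to the lower bound of \cite{CJ} for partitions into good sets. Here we assume only that the pairs of parts are almost constant.

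\begin{proposition}\label{prop:poly}
Let $n\geq1$, $\delta>0$, and $\theta\leq1$. For $\e$ sufficiently small in terms of $n$, both $M_{n+1}(\delta,\theta,\e)$ and $T_{n+1}(\delta,\theta,\e)$ are at least $\frac12\lfloor1/(16\e)\rfloor^n$.
\end{proposition}
\begin{proof}
Let $q=\lfloor1/(16\e)\rfloor$ and $X=Y=[q]^n$. Define the symmetric function $f_n(x,y)=|x\wedge y|\bmod2$.

By induction on $n\geq0$, $f_n$ has no ladder of length $n+1$ and no tree of height $n+1$. This is clear for $f_0=0$. In a ladder of length $n+1$ for $f_n$, the first row and last column consist of ones, so all its strings have the same first letter. Deleting this letter exchanges the values $0$ and $1$. Then $x_{n+1},\ldots,x_2$ and $y_n,\ldots,y_1$ give a ladder of length $n$ for $f_{n-1}$. Similarly, in a tree of height $n+1$, all strings in the subtree at the node $1$ have the same first letter. Deleting it and reflecting the subtree gives a tree of height $n$ for $f_{n-1}$.

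Now fix a $(\theta,\e)$-partition. On each pair of parts, one of the two values has density less than $\e$. Set $\alpha_l=(2^l-1)\e$, and assume $\alpha_n<\frac12$. A part is \emph{concentrated} at $\tau\in[q]^l$ if at least a $1-\alpha_l$ fraction of it extends $\tau$. A point $z$ is \emph{$l$-typical} if its part is concentrated at $z|l$. Let $e_l$ be the larger of the densities, in $X$ and in $Y$, of points that are not $l$-typical. Then $e_0=0$.

Fix $l<n$. The sets $S(x)=\{y:|x\wedge y|=l+1\}$ are the neighborhoods of a regular bipartite graph of degree at least $q^{n-l}/(2q)$. Call $x\in X$ \emph{fine} if $x$ and at least half of $S(x)$ are $l$-typical. At most a $3e_l$ fraction of $X$ is not fine. So the parts at least half of whose points are fine cover at least a $1-6e_l$ fraction of $X$.

Let $A$ be such a part, concentrated at $\tau\in[q]^l$. There are at least $|A|q^{n-l}/(8q)$ pairs $(x,y)$ with $x\in A$ fine and $y\in S(x)$ $l$-typical. Each such $y$ lies in a part concentrated at $\tau$, and these parts have total size at most $2q^{n-l}$. So for one of them, say $B$, the pairs with $|x\wedge y|=l+1$ have density at least $1/(16q)\geq\e$ in $A\times B$. Hence the pairs with $|x\wedge y|=l$ have density less than $\e$. The pairs with $|x\wedge y|>l$ therefore have density at least $1-2\alpha_l-\e=1-\alpha_{l+1}$. By averaging over $y\in B$, $A$ is concentrated at a string of length $l+1$.

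It follows that $e_{l+1}\leq6e_l+\alpha_{l+1}$, so $e_n\leq\frac12$ for small $\e$. Distinct $n$-typical strings lie in distinct parts, so there are at least $q^n/2$ parts.
\end{proof}

\section{Lower bounds below $2\delta$, $3\delta$, and $4\delta$}\label{sec:middle}

\subsection{Tools}
Fix $0<\delta\leq\frac14$. For $m\in\{2,3,4\}$ and $\theta<m\delta$, we will construct an integer-valued function $g$ with values in $\{g_0,\ldots,g_0+m\}$, and take
\[
f=\frac\theta m(g-g_0).
\]
Call $(A,B)$ \emph{$\e$-mixed} if $g$ takes each of the values $g_0$ and $g_0+m$ on at least an $\e$ fraction of $A\times B$. No pair in a $(\theta,\e)$-partition for $f$ is $\e$-mixed.

\subsubsection*{Excluding ladders}
Consider a sequence $(x_a,y_a)_{a\in[5]}$. A function $\phi$ on $X\times Y$ is \emph{uniform} on it if $\phi(x_a,y_b)$ takes one value for $a<b$ and one value for $a>b$. The distance between these values is the \emph{jump} of $\phi$. The jump is $0$ if $\phi(x_a,y_b)$ depends on only one of $a$ and $b$. A map on $X$ or on $Y$ is \emph{uniform} if it is constant or injective along the sequence.

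By Ramsey's theorem, there is an absolute constant $k_0$ with the following property. Given ten functions with at most five values each, and ten maps, every sequence of length $k_0$ has a subsequence of length five on which they are all uniform. If the sequence is a $(k_0,\delta)$-ladder for $f$ or $f^{opp}$, and $g$ is uniform on the subsequence, then $g$ has jump at least $m\delta/\theta>1$. So to exclude such ladders, it is enough to show that $g$ has jump at most $1$ whenever $g$ and a few auxiliary functions and maps are uniform. We assume this of those appearing in each verification.

\begin{lemma}\label{lem:C4}
Let $i$ and $j$ map $X$ and $Y$ to the two sides of a $C_4$-free bipartite graph. Suppose $i$, $j$, and the indicator of $i(x)\sim j(y)$ are uniform. Then either $i(x_a)\not\sim j(y_b)$ for all $a\neq b$, or all these pairs are adjacent and one of $i,j$ is constant along the sequence.
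\end{lemma}
\begin{proof}
If both maps are injective, adjacency on either side of the diagonal gives a $4$-cycle. If one is constant, adjacency has jump $0$.
\end{proof}

\subsubsection*{Pieces}
In each construction, $X$ and $Y$ are divided into $K$ \emph{blocks} of equal size. Given a $(\theta,\e)$-partition of size $M$, a \emph{piece} is an intersection of a part $A$ with a block that has size at least $|A|/(8K)$. Each block contains at most $M$ pieces, and they cover at least $\frac78$ of it. No pair of pieces is $64K^2\e$-mixed.

For $A\seq\{0,1\}^J\times Z$, call $t\in J$ \emph{biased} on $A$ if one of the two values occurs in coordinate $t$ on less than a quarter of $A$.

\begin{lemma}\label{lem:entropy}
If $A$ has density at least $\beta$, then at most $6\log(1/\beta)$ coordinates are biased on $A$.
\end{lemma}
\begin{proof}
The projection to $\{0,1\}^J$ of a uniform element of $A$ has entropy at least $|J|-\log(1/\beta)$. A biased coordinate has entropy less than $\frac56$. Now use subadditivity.
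\end{proof}

\subsubsection*{Expanders}
A \emph{$D$-expander} is a $D$-regular bipartite graph whose biadjacency matrix has second singular value at most $2\sqrt D$. For $D$ a power of $2$, let $\Gamma_D$ have both sides equal to $\F_D^2$, with $(a,b)\sim(c,d)$ when $b+d=ac$. Two distinct vertices on one side have one common neighbor if their first coordinates differ, and none otherwise. So $\Gamma_D$ is $C_4$-free, with singular values $D$ (once), $\sqrt D$, and $0$.

\begin{lemma}\label{lem:expander}
Let $C,C'$ be sets of density at least $\sigma$ on opposite sides of a $D$-expander, where $\sigma^2\sqrt D>4$. If each vertex forbids at most $\sqrt D$ of its edges, then some edge between $C$ and $C'$ is not forbidden.
\end{lemma}
\begin{proof}
If each side has $n$ vertices, the expander mixing lemma gives at least $\sigma^2Dn-2\sqrt Dn>2\sqrt Dn$ edges between $C$ and $C'$.
\end{proof}

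\subsection{Sums along a sparse graph}
We begin by placing a copy of the function in \cite[Example 2.7]{CT} on each edge of $\Gamma_D$.

\begin{proposition}\label{prop:treelower}
If $\theta<2\delta$, then $T_2(\delta,\theta,\e)\geq\exp(\Omega(\e^{-1/8}))$ for small $\e$.
\end{proposition}
\begin{proof}
Let $D>16$, $I=\F_D^2$, and $X=Y=I\times\{0,1\}^I$, with blocks given by the first coordinate. Set $g((i,u),(j,v))=u_j+v_i-1$ if $i\sim j$ in $\Gamma_D$, and $g=0$ otherwise. This is a symmetric function with values in $\{-1,0,1\}$.

A $(2,\delta)$-tree for $f$ can use only the values $g=\pm1$. A row or column of $g$ varies by at most $1$ on a block. Hence $y_{00}$ and $y_{01}$ lie in different blocks. So do $x_0$ and the root $x_{\langle\rangle}$, as they take opposite values at $y_{01}$. These four blocks form a $4$-cycle. Thus $f$ omits $(2,\delta)$-trees.

Suppose there is a $(\theta,\e)$-partition of size $M$, where $\e\leq2^{-10}D^{-4}$ and $6\log(2M)\leq\sqrt D$. In each block, choose a piece of density at least $1/(2M)$. By Lemmas \ref{lem:entropy} and \ref{lem:expander}, there is an edge $i\sim j$ such that neither index is biased on the piece chosen for the other. These pieces are $\frac1{16}$-mixed, a contradiction. Take $D$ as large as $\e$ allows.
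\end{proof}

To reach $4\delta$, we replace the cube by a family coming from the clique versus independent set problem. Such families were used for partial concept classes in \cite{AHHM}, and the passage from matrices to vectors below is standard (see \cite{BLT}). We need the following sharpening, due to Pabbaraju, of a theorem of Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK}.

\begin{theorem}[{\cite[Theorems 1 and 2]{P}}]\label{thm:P}
There is $c>0$ such that for all large $n$, there is a Boolean matrix whose ones can be partitioned into at most $n$ rectangles, but whose zeros cannot be covered by fewer than $\exp(c\log^2n)$ all-zero rectangles.
\end{theorem}

In \cite{P}, for every large $w$, an unambiguous DNF of width $O(w)$ is composed with a gadget of constant size, and the zeros of the result need $2^{\Omega(w^2)}$ rectangles. Such a DNF has $2^{O(w)}$ terms, and each term yields $2^{O(w)}$ disjoint rectangles. This gives the form stated above.

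\begin{proposition}\label{prop:quasi}
If $\theta<4\delta$, then $M_{k_0}(\delta,\theta,\e)\geq\exp(\Omega(\log^2(1/\e)))$ for small $\e$.
\end{proposition}
\begin{proof}
Let $R_p\times C_p$ ($p\in[n]$) be the rectangles of ones in Theorem \ref{thm:P}, some possibly empty. To a zero entry associate $v\in\{-1,0,1\}^n$, where $v(p)=1$ if its row is in $R_p$, $v(p)=-1$ if its column is in $C_p$, and $v(p)=0$ otherwise. Let $V$ be the set of these vectors. As the rectangles are disjoint,
\begin{equation}\label{eq:unique}
\text{for $v,v'\in V$, at most one $p$ has $v(p)=1$ and $v'(p)=-1$.}
\end{equation}
Call a subset of $V$ \emph{compatible} if no coordinate takes both values $\pm1$ on it. The entries with vectors in a compatible set span an all-zero rectangle. Set $\beta=4n\exp(-c\log^2n)$. Some nonempty $W\seq V$ has no compatible subset of density at least $\beta$. Otherwise greedy removal would cover $V$ by at most $1+\beta^{-1}n\ln3<\exp(c\log^2n)$ compatible sets.

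It follows that every subset of $W$ of density at least $2\beta$ has a coordinate in which both $1$ and $-1$ have frequency at least $1/(2n)$. If not, deleting the points with the rarer sign in each coordinate would leave a compatible set of at least half the size.

Choose a power of two $D\in[2n^3,4n^3]$, and let $I=\F_D^2$. Give each edge $i\sim j$ of $\Gamma_D$ an independent uniform label $(p_{ij},q_{ij})\in[n]^2$. Since $n^{2D^2}(1-n^{-2})^{D^3}<1$, we can fix the labels so that, for all $p,q\colon I\to[n]$, some edge $i\sim j$ has label $(p(i),q(j))$. Let $X=Y=I\times W$, with blocks given by the first coordinate, and set
\[
g((i,v),(j,w))=\begin{cases}v(p_{ij})+w(q_{ij})&\text{if }i\sim j,\\0&\text{otherwise.}\end{cases}
\]
The values lie in $\{-2,\ldots,2\}$.

We check that $g$ has jump at most $1$. By Lemma \ref{lem:C4} and symmetry, we may assume $x_a=(i,v_a)$ and $y_b=(j_b,w_b)$ with $i\sim j_b$. The second summand depends only on $b$, so has jump $0$. Write $p_b=p_{ij_b}$. If $v_a(p_b)$ had jump $2$, then \eqref{eq:unique} for $v_1$ and $v_5$ would give $p_2=p_4$. This contradicts $v_3(p_2)\neq v_3(p_4)$.

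Suppose there is a $(\theta,\e)$-partition of size at most $1/(4\beta)$, where $\e\leq2^{-16}n^{-14}$. Each block has a piece of density at least $2\beta$. Let $p(i)$ and $q(j)$ be coordinates in which these pieces, in $X$ and $Y$ respectively, take both signs with frequency at least $1/(2n)$. An edge with label $(p(i),q(j))$ gives a $1/(4n^2)$-mixed pair of pieces. As $64D^4\e\leq1/(4n^2)$, this is a contradiction. Take $n$ as large as $\e$ allows.
\end{proof}

\subsection{A cascade of refinements}
In the last construction, each block carries a binary tree. A partition that distinguishes the leaves of the trees of depth $m$ will be forced to distinguish the children of most nodes of depth $m$ in the deeper trees. The local ingredient records which child of a node a branch passes through, and vanishes if the branch misses the node. It is a known source of deep trees without long ladders for partial concept classes (see \cite{FHMST}).

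\begin{proposition}\label{prop:cascade}
For small $\e$, the following hold.
\begin{enumerate}[$(a)$]
\item If $\theta<3\delta$, then $M_{k_0}(\delta,\theta,\e)\geq\exp(\Omega(\e^{-1/33}))$.
\item If $\theta<2\delta$, then $M_{k_0}(\delta,\theta,\e)\geq\exp\exp(\Omega(\e^{-1/33}))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L+1$ be a large power of $2$ with odd exponent. Set
\[
\sigma=\frac1{16(L+1)^2},\qquad D=64\sigma^{-4},\qquad I=\F_D^2,
\]
and fix $\lambda\colon I\to\{0,\ldots,L\}$ with fibers of equal size.

By Marcus, Spielman, and Srivastava \cite[Section 5]{MSS}, every $D$-regular bipartite graph has a $2$-lift whose new eigenvalues have absolute value at most $2\sqrt{D-1}$. Starting with $G_0=\Gamma_D$, we obtain $D$-expanders $G_m$ with both sides equal to $I\times\{\pm1\}^m$. In $G_m$, the fibers over $i$ and $j$ are joined by a perfect matching if $i\sim j$, and by no edges otherwise.

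An element $(i,\omega)$ of $I\times\{\pm1\}^m$ is a \emph{node of depth $m$}. It is a \emph{cell} if $m=\lambda(i)$. The set $J$ of cells of depth $L$ has size $D^22^L/(L+1)=E^2$, where $E\geq2^{L/2}$ is a power of $2$. Identify $J$ with each side of $\Gamma_E$. Let
\[
X=Y=I\times\{\pm1\}^L\times\{0,1\}^{I\sqcup J},
\]
with blocks given by the first coordinate. We identify a node with the set of points extending it.

Let $x=(i,\xi,u)$, $y=(j,\eta,v)$, and $m=\min(\lambda(i),\lambda(j))$. Define three functions, each equal to $0$ except in the cases listed.
\begin{itemize}
\item If $(i,\xi|m)\sim(j,\eta|m)$ in $G_m$, then $h(x,y)=\xi(m+1)$ when $\lambda(i)>\lambda(j)$, and $h(x,y)=\eta(m+1)$ when $\lambda(i)<\lambda(j)$.
\item If $i\sim j$, then $\nu(x,y)=v_i$ when $\lambda(i)>\lambda(j)$, and $\nu(x,y)=u_j$ when $\lambda(i)<\lambda(j)$.
\item If $\lambda(i)=\lambda(j)=L$ and $(i,\xi)\sim(j,\eta)$ in $\Gamma_E$, then $\nu'(x,y)=u_{(j,\eta)}+v_{(i,\xi)}-1$.
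\end{itemize}
For $(a)$ take $g=h+\nu$, with values in $\{-1,0,1,2\}$. For $(b)$ take $g=h+\nu'$, with values in $\{-1,0,1\}$.\medskip

\noindent\textit{Claim 1.} In both cases, $g$ has jump at most $1$.

\noindent\textit{Proof.} We first treat $h$ and $h+\nu$. Both vanish unless $i\sim j$. By Lemma \ref{lem:C4} and symmetry, we may assume $x_a=(i,\xi_a,u_a)$ and $y_b=(j_b,\eta_b,v_b)$ with $i\sim j_b$. We may also assume that the sign of $\lambda(j_b)-\lambda(i)$ is constant. If it is zero, then $h$ and $\nu$ vanish. Otherwise let $m_b=\min(\lambda(i),\lambda(j_b))$, and let $(i,\omega_b)$ be the unique neighbor of $(j_b,\eta_b|m_b)$ over $i$ in $G_{m_b}$.

Suppose $\lambda(j_b)<\lambda(i)$. Then $\nu$ depends only on $b$, so has jump $0$. Also $h(x_a,y_b)$ is the letter following $\omega_b$ in $\xi_a$, or $0$ if $\omega_b$ is not a prefix of $\xi_a$. If $h$ had jump $2$, then $\omega_2=\xi_1\wedge\xi_5=\omega_4$. This gives $h(x_3,y_2)=h(x_3,y_4)$, a contradiction.

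Suppose $\lambda(j_b)>\lambda(i)=m$. Then $h(x_a,y_b)$ is $\eta_b(m+1)$ if $\xi_a|m=\omega_b$, and $0$ otherwise. If $h$ is nonzero for $a<b$, then $\xi_1|m=\omega_4=\xi_3|m$, so $h(x_1,y_2)=h(x_3,y_2)$. The case where $h$ is nonzero for $a>b$ is symmetric. So $h$ has jump $0$, while $\nu$ has jump at most $1$.

It remains to treat $h+\nu'$. We may assume that each of the conditions $\lambda(i)=L$ and $\lambda(j)=L$ holds always or never along the sequence. Unless both hold, $\nu'$ vanishes. If both hold, then $h$ vanishes. By Lemma \ref{lem:C4} for $\Gamma_E$, either $\nu'$ vanishes off the diagonal, or one of its two $\{0,1\}$-valued summands has jump $0$. This proves Claim 1.\medskip

Now fix a $(\theta,\e)$-partition of size $M$, where $\e\leq2^{-12}D^{-4}L^{-1}$. No pair of pieces is $1/(64L)$-mixed. Toward a contradiction, assume $M<2^{L-3}$ in case $(a)$, and $6\log(8M)\leq2^{L/4}$ in case $(b)$.

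Call a cell $c$, on either side, \emph{resolved} if there is a piece $A_c$ with
\[
|A_c\cap c|\geq\max\{|A_c|/2,\ |c|/(8M)\}.
\]
Fix such a piece for each resolved cell. By Lemma \ref{lem:entropy}, at most $6\log(8M)$ coordinates in $I\sqcup J$ are biased on $A_c\cap c$. We call them \emph{biased at $c$}.\medskip

\noindent\textit{Claim 2.} For each $l\leq L$ and each side, at least a quarter of the cells of depth $l$ are resolved.

\noindent\textit{Proof.} Assume this for all $m<l$ on both sides. We prove it for $X$; the proof for $Y$ is the same. Call a node $(i,\omega)$ of $X$ of depth $m<l$ \emph{controlled} if it is adjacent in $G_m$ to a resolved cell $c$ of $Y$. In case $(a)$ we also require that $i$ is not biased at $c$, which forbids at most $6L\leq\sqrt D$ edges at $c$. The resolved cells of depth $m$ have density at least $1/(4(L+1))\geq\sigma$ among the nodes of depth $m$. So by Lemma \ref{lem:expander}, the uncontrolled nodes of depth $m$ have density less than $\sigma$.

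Let $X^l$ be the union of the blocks with $\lambda(i)=l$. Let $R\seq X^l$ consist of the points lying in an uncontrolled node of depth less than $l$. Then $|R|\leq L\sigma|X|\leq|X^l|/16$.

Let $A\seq X^l$ be a piece, and consider a node in its block that is controlled through $c$. One of its two children contains fewer than $|A|/(8L)$ points of $A$. Otherwise $(A,A_c)$ would be $1/(64L)$-mixed. Indeed, $h$ is $1$ between one child and $c$, and $-1$ between the other child and $c$. Moreover, $A_c\cap c$ is at least half of $A_c$, and in case $(a)$ each value of $v_i$ occurs on at least a quarter of $A_c\cap c$.

Start from the node of depth $0$ containing $A$. Repeatedly pass to the child containing more of $A$, until reaching an uncontrolled node or a cell. At most $|A|/8$ points are lost along the way. So at least half of $A$ lies in $R$ or in a single cell.

The pieces with at least half their points in $R$ cover at most $\frac18$ of $X^l$. The other pieces therefore cover at least $\frac34$ of $X^l$, and their intersections with the cells just found cover at least $\frac38$. Those intersections $A\cap c$ of size less than $|c|/(8M)$ cover at most $\frac18$ of $X^l$. All the others lie in resolved cells. This proves Claim 2.\medskip

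In case $(a)$, some block contains at least $2^{L-2}$ resolved cells. A piece can serve as $A_c$ for at most two of them. Hence $M\geq2^{L-3}$, a contradiction.

In case $(b)$, at most $2^{L/4}\leq\sqrt E$ coordinates are biased at each resolved cell. Lemma \ref{lem:expander} for $\Gamma_E$ gives adjacent resolved cells $c\seq X$ and $c'\seq Y$ of depth $L$, neither of which is biased at the other. Then $(A_c,A_{c'})$ is $\frac1{64}$-mixed, again a contradiction.

Finally, $D^4L=O(L^{33})$, so for small $\e$ we can choose $L=\Omega(\e^{-1/33})$.
\end{proof}

\end{document}
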